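\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Os}{O_{*}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Outliers in the Lyapunov spectrum]{Outliers in the Lyapunov spectrum for products of independent random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study products of independent $n\times n$ matrices with iid entries in which every factor receives an additive perturbation of bounded rank. For a fixed number of factors, Coston, O'Rourke and Wood showed that the outlier eigenvalues are asymptotically those of the product of the perturbations. We treat an unbounded number of factors. For every stationary ergodic perturbation, the outliers in the Lyapunov spectrum converge to the positive Lyapunov exponents of the perturbation. We give a formula for the displacement of the other exponents, with an error bound that is uniform in the perturbation. We also identify the phase transition at which an outlier appears: it has width $n^{-1/2}$ and is described by a universal quartic matrix integral. At the transition, a perturbation of rank one creates $(1+o(1))(n/4)^{1/3}$ positive exponents.
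\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We determine the effect of bounded rank perturbations on a long product of large random matrices. A few definitions are needed first.

We write $\lambda_1(M),\lambda_2(M),\dots$ for the eigenvalues of a matrix $M$ in order of decreasing modulus, and $s_1(M)\ge s_2(M)\ge\cdots$ for its singular values. If $(M_t)$ is a stationary ergodic sequence of square matrices with $\E\log^+\|M_1\|<\infty$, the limits
\[
\lim_{m\to\infty}\frac1m\log s_j(M_m\cdots M_1)\in[-\infty,\infty)
\]
exist almost surely and are deterministic. They are the \emph{Lyapunov exponents} of the sequence. The positive ones count the unstable directions of the linear system $v_t=M_tv_{t-1}$.

\subsection{Products of a fixed number of iid matrices}
Let $\xi$ have mean zero and unit variance. A \emph{normalized iid matrix} with atom variable $\xi$ is an $n\times n$ matrix whose entries are independent copies of $\xi/\sqrt n$. Its eigenvalues fill the unit disk as $n\to\infty$. Tao \cite{Tao} located the eigenvalues which leave the disk when a matrix of bounded rank is added. Coston, O'Rourke and Wood extended his theorem to products.

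\begin{theorem}[Outliers for a fixed number of factors; Theorem 2.8 from \cite{COW}]\label{thm:COW}
Fix $m\ge1$ and $\eta>0$. Let $X_1,\dots,X_m$ be independent normalized iid matrices whose atom variables have finite fourth moment and independent real and imaginary parts. Let $A_1,\dots,A_m$ be deterministic, with bounded rank and norm. Suppose that $A_m\cdots A_1$ has $j$ eigenvalues of modulus at least $1+3\eta$ and that the others have modulus at most $1+\eta$. Then almost surely, for large $n$, the product $(X_m+A_m)\cdots(X_1+A_1)$ has exactly $j$ eigenvalues of modulus at least $1+2\eta$, and they lie within $o(1)$ of those of $A_m\cdots A_1$.
\end{theorem}

This has since been extended to noncommutative polynomials by Belinschi, Bordenave, Capitaine and C\'ebron \cite{BBCC}, and, for special perturbations, to entries with two moments by Han \cite{Han}. The number of factors is fixed in these results.

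\subsection{Long products}
One motivation given in \cite[Section 3.2]{COW} is the iteration of a random linear system. The stability of such a system is decided in the limit $m\to\infty$, as in the work of Cohen and Newman \cite{CN}. Without a perturbation, the Gaussian case can be solved exactly. We set $\beta=1$ for real matrices and $\beta=2$ for complex ones, and denote the digamma function by $\psi$.

\begin{theorem}[Gaussian Lyapunov exponents; \cite{New,For}]
The sum of the $k$ largest Lyapunov exponents of independent normalized Gaussian matrices is
\begin{equation}\label{eq:newman}
L_k^{G}:=\frac12\sum_{j=1}^k\left[\psi\Big(\frac{\beta(n-j+1)}2\Big)-\log\frac{\beta n}2\right].
\end{equation}
\end{theorem}

These exponents are negative, and the largest ones are about $1/(2n)$ apart. Their global distribution is universal, by results of Isopi and Newman \cite{IN} and Hanin and Jiang \cite{HJ}. Local statistics for Gaussian or unitarily invariant factors, with $m$ and $n$ both large, are studied in \cite{ABK,Ahn,LWW}. The closest work on perturbations that we know is that of Kargin \cite{Kar}, who computed the top exponent of centered Gaussian matrices with a spiked covariance.

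An additive perturbation is not covered by either group of results. It destroys the invariance behind the exact formulas. It also changes the product by a matrix whose rank grows with $m$, so the reduction in \cite{Tao,COW} to a determinant of bounded size is lost. The terms of the expanded product which contain both random and deterministic factors do not move the outliers when $m$ is fixed. We will see that in a long product they can create a diverging number of unstable directions.

\section{Main results}

Let $\F=\mathbb R$ if $\beta=1$ and $\F=\mathbb C$ if $\beta=2$. An \emph{isometry} is a matrix over $\F$ with orthonormal columns. The following assumption is in force throughout.

\begin{assumption}\label{ass}
The integer $r\ge1$ and the number $b>0$ are fixed.
\begin{itemize}
\item The variable $\xi$ is $\F$-valued, with mean zero, unit variance and finite moments of all orders. If $\beta=1$ it has a bounded density. If $\beta=2$ its real and imaginary parts are independent, with bounded densities and variance $1/2$.
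\item The matrices $X_1,X_2,\dots$ are independent normalized iid matrices with atom variable $\xi$.
\item We have $A_t=UB_tU^*$, where $U$ is a deterministic $n\times r$ isometry, and $(B_t)_{t\in\mathbb Z}$ is a stationary ergodic sequence of $r\times r$ matrices over $\F$, independent of $(X_t)$, with $\|B_t\|\le b$.
\end{itemize}
\end{assumption}

The matrices $B_t$ need not be normal or invertible, and $U$ is arbitrary. Constant sequences give every deterministic perturbation of bounded rank and norm. Periodic sequences, started at a uniform phase, give the iterates of the model in Theorem \ref{thm:COW} with fresh noise in each period. Some regularity of $\xi$ is needed, since exponents can equal $-\infty$ when $\xi$ has atoms.

Put
\[
P_m:=(X_m+A_m)\cdots(X_1+A_1).
\]
Let $\gamma_1\ge\dots\ge\gamma_n$ be the Lyapunov exponents of $(X_t+A_t)$, and let $L_k:=\gamma_1+\dots+\gamma_k$. Let $\alpha_1\ge\dots\ge\alpha_r$ be the exponents of $(B_t)$, and set $\alpha_j:=-\infty$ for $j>r$. Our first result is the counterpart of Theorem \ref{thm:COW} for infinitely many factors.

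\begin{theorem}[Outliers in the Lyapunov spectrum]\label{thm:outliers}
Suppose that the law of $(B_t)$ does not depend on $n$. Then, for every fixed $j\ge1$,
\[
\lim_{n\to\infty}\gamma_j=\alpha_j^+:=\max\{\alpha_j,0\}.
\]
\end{theorem}

We next describe the effect of the perturbation on the other exponents. Let $\mathcal B_m$ be the block matrix with $r\times r$ blocks indexed by $0,\dots,m$, whose $(t,t-1)$ block is $B_t$ and whose other blocks vanish. For $0<\sigma<1$ define the \emph{shift function}
\begin{equation}\label{eq:S}
\begin{gathered}
S(\sigma):=\lim_{m\to\infty}\frac1{2m}\E\log\det\mathcal J_m(\sigma),\\
\mathcal J_m(\sigma):=\big(\mathcal B_m-\sqrt{1-\sigma}\,\big)^*\big(\mathcal B_m-\sqrt{1-\sigma}\,\big)+\sigma .
\end{gathered}
\end{equation}
Lemma \ref{lem:S} shows that the limit exists and is increasing and concave. We put $S(0):=\lim_{\sigma\downarrow0}S(\sigma)$. For a constant sequence $B_t=B$,
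\begin{equation}\label{eq:Sconst}
S(\sigma)=\frac1{4\pi}\int_{-\pi}^{\pi}\log\det\big((B-z)^*(B-z)+\sigma\big)\,d\phi,
\qquad z=\sqrt{1-\sigma}\,e^{\mathrm i\phi}.
\end{equation}
In particular, for $r=1$ and $B=\theta>0$,
\begin{equation}\label{eq:Sone}
S(\sigma)=\frac12\log\frac{1+\theta^2+\sqrt{(1-\theta^2)^2+4\sigma\theta^2}}2 .
\end{equation}
Let $\kappa:=\E|\xi|^4-1-2/\beta$ be the fourth cumulant of $\xi$.

\begin{theorem}[Displacement of the Lyapunov spectrum]\label{thm:shift}
Fix $0<\delta<1$. There are constants $C,k_0,n_0$, depending only on $\xi,r,b,\delta$, such that for $n\ge n_0$ and $k_0\le k\le(1-\delta)n$,
\[
\left|L_k-L_k^G+\frac{\kappa k^2}{4n^2}-S\Big(\frac kn\Big)\right|
\le\frac C{\sqrt k}\left(S\Big(\frac kn\Big)-S(0)+\frac kn\right).
\]
The law of $(B_t)$ may depend on $n$.
\end{theorem}

\begin{remark}
Since $S=0$ when $B_t=0$, the perturbation adds $S(k/n)$ to $L_k$, up to the stated error. Comparing the two theorems for a large fixed $k$ gives $S(0)=\sum_j\alpha_j^+$. Thus $S(0)$ is the contribution of the outliers and $S(k/n)-S(0)$ is the further displacement. The error is small relative to this second quantity, up to a term $O(\sqrt k/n)$. No separation between the $\alpha_j$ and zero is assumed.
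\end{remark}

For $B_t=\theta$, Theorem \ref{thm:outliers} says that an outlier appears when $\theta$ crosses $1$. Our last main result resolves this transition, which is the analogue for Lyapunov exponents of the transition of Baik, Ben Arous and P\'ech\'e \cite{BBP}. For the eigenvalues of one deformed Gaussian matrix, see Liu and Zhang \cite{LZ}. We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm.

\begin{theorem}[The critical window]\label{thm:critical}
Let $B_t=I+n^{-1/2}\Theta$, where $\Theta$ is a fixed $r\times r$ matrix over $\F$. For every fixed $k\ge1$,
\[
\lim_{n\to\infty}\sqrt n\,L_k=\frac12\int_{\F^{r\times k}}\|\Phi\|_2^2\,d\mu(\Phi),
\]
where $\mu$ is the unique invariant probability measure of the diffusion
\begin{equation}\label{eq:sde}
d\Phi=\big(\Theta\Phi-\tfrac12\Phi\Phi^*\Phi\big)\,ds+d\mathsf W .
\end{equation}
Here the entries of $\mathsf W$ are independent standard $\F$-valued Brownian motions, with $\E|\mathsf W_{ij}(s)|^2=s$. If $\Theta$ is Hermitian, then $\mu$ has density proportional to
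\[
\exp\Big(\beta\tr(\Phi^*\Theta\Phi)-\frac\beta4\tr\big((\Phi^*\Phi)^2\big)\Big).
\]
\end{theorem}

For $r=1$ and $\theta=1+c/\sqrt n$ with $c$ real, this gives $\sqrt n\,\gamma_k\to f_k(c)-f_{k-1}(c)$, where $f_0=0$ and
\[
f_k(c):=\frac{\int_0^\infty x^{\beta k/2}\,e^{\beta(cx-x^2/4)}\,dx}{2\int_0^\infty x^{\beta k/2-1}\,e^{\beta(cx-x^2/4)}\,dx}.
\]
The sequence $f_k(c)$ is strictly increasing in $k$. So in the critical window a perturbation of rank one makes \emph{every} fixed exponent positive and of order $n^{-1/2}$. For example, real matrices with iid entries $1/n+\xi/\sqrt n$ have
\[
\gamma_1=\frac{\Gamma(3/4)}{\Gamma(1/4)}\,n^{-1/2}+o(n^{-1/2}).
\]

\subsection{Outline}
Section \ref{sec:related} transfers these theorems to eigenvalues of finite products and counts unstable directions. Sections \ref{sec:tools} and \ref{sec:overview} collect tools and explain the method. In Section \ref{sec:main} we state an isotropic law and deduce the main theorems. The isotropic law is proved in Section \ref{sec:iso}, the least singular value bounds in Section \ref{sec:lsv}, and the results of Section \ref{sec:related} in Section \ref{sec:relproofs}.

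\section{Related results, applications, and open questions}\label{sec:related}

\subsection{Products of finite length}
For an $n\times k$ matrix $M$, write $\vol M:=\det(M^*M)^{1/2}$.

\begin{proposition}[Finite products]\label{prop:finite}
Let $n\ge2$, $m\ge1$ and $1\le k\le n$, and let $V$ be a deterministic $n\times k$ isometry. Let $\Lambda$ be any one of
\[
\sum_{j\le k}\log|\lambda_j(P_m)|,\qquad\sum_{j\le k}\log s_j(P_m),\qquad\log\vol(P_mV).
\]
Then $|\E\Lambda-mL_k|\le Ck\log n$. If the $B_t$ are independent, and in particular if they are constant, then also $\E|\Lambda-mL_k|\le Ck\sqrt m\log n$.
\end{proposition}

Small ball estimates were used in a similar way for the singular values of centered products in \cite{HP,HJ}. The proposition allows $m$ and $n$ to grow together. For independent $B_t$, Theorem \ref{thm:outliers} holds in probability for $m^{-1}\log|\lambda_j(P_m)|$ when $m/\log^2n\to\infty$. Theorem \ref{thm:critical} holds in the same sense when $m/(n\log^2n)\to\infty$.

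\subsection{Applications}
Let $N_n$ be the number of positive exponents $\gamma_j$.

\begin{corollary}[The number of unstable directions]\label{cor:count}
We always have $N_n=O(\sqrt n)$. Moreover, the following statements hold.
\begin{enumerate}[label=(\roman*)]
\item If $B_t=B$ is fixed and has no eigenvalue of modulus one, then $N_n=O(1)$.
\item If $r=1$ and $B_t=\theta_n>0$ with $\theta_n\to1$, then $N_n=(1+o(1))k_*$, where $k_*>0$ solves
\[
4k_*^2\big((\theta_n-1)^2+k_*/n\big)=1 .
\]
In particular, $N_n=(1+o(1))(n/4)^{1/3}$ when $\theta_n=1+o(n^{-1/3})$.
\item If $B_t$ is the $r\times r$ Jordan block with eigenvalue one, then
\[
N_n=(1+o(1))\Big(2r\sin\frac\pi{2r}\Big)^{-\frac{2r}{4r-1}}n^{\frac{2r-1}{4r-1}} .
\]
\item Let $r=1$, and let the $B_t$ be iid with a fixed law. Suppose that $|B_t|$ is not constant and that $\E|B_t|^{2\tau}=1$ for some $0<\tau<1$. Then $N_n=n^{\frac{1-\tau}{2-\tau}+o(1)}$.
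\end{enumerate}
In (ii)--(iv), the same asymptotics hold in probability for the number of eigenvalues of $P_m$ of modulus greater than one, provided that $m\ge n^2\log^2n$.
\end{corollary}

In (iv), Jensen's inequality gives $\alpha_1<0$. A stable perturbation of rank one can therefore create polynomially many unstable directions. The cause is the rare stretches of time on which it expands, as in the singularity found by Derrida and Hilhorst \cite{DH} for $2\times2$ matrices.

\subsection{Open questions}
Theorem \ref{thm:shift} does not cover $k=n-o(n)$. The lower bounds on $m$ above are probably not optimal. The time scale of \eqref{eq:sde} suggests that the outlier eigenvalues of a critical product have a nontrivial limit when $m$ is of order $\sqrt n$, and it would be interesting to find it.

\section{Preliminary tools and notation}\label{sec:tools}

\subsection{Notation}
Constants may depend on $\xi,r,b,\delta$, and on $k$ and $\Theta$ when these are fixed. Scalars are identified with multiples of the identity. We always take $n$ large and $k\le(1-\delta)n$, and we put
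\[
\rho:=\frac kn,\qquad\eps:=\frac{\sqrt k}n,\qquad\text{so that}\qquad\frac1n\le\eps\le\frac1{\sqrt n},\quad n\eps^2=\rho .
\]
We write $Z=\Os(a)$ if $(\E\|Z\|^p)^{1/p}\le C_pa$ for every $p\ge1$ and all $n\ge n_p$. Such bounds can be multiplied, by H\"older's inequality.

The letter $X$ denotes a copy of $X_1$, and $V$ a deterministic $n\times k$ isometry. A \emph{hybrid} is obtained from $X$ by replacing some rows with those of an independent normalized Gaussian matrix.

\subsection{Moment bounds}
Let $X$ be a hybrid and $x^*$ one of its rows. For deterministic unit vectors $u,v$ and a deterministic matrix $M$,
\begin{equation}\label{eq:standard}
\|X\|=\Os(1),\quad u^*Xv=\Os(n^{-1/2}),\quad x^*Mx-\tfrac1n\tr M=\Os(\|M\|_2/n).
\end{equation}
These follow from \cite{Seg}, Rosenthal's inequality and \cite[Lemma B.26]{BS}, respectively. Suppose that $F$ is a function of $X$ and that $F_i$ does not depend on row $i$. Burkholder's inequality gives
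\begin{equation}\label{eq:burk}
\|F-\E F\|_{L^p}\le C_p\Big(\sum_i\|F-F_i\|_{L^p}^2\Big)^{1/2},\qquad p\ge2 .
\end{equation}
For a Hermitian matrix $\Delta>-I$ of bounded dimension, consideration of each eigenvalue gives
\begin{equation}\label{eq:logdet}
|\log\det(I+\Delta)-\tr\Delta|\le C\|\Delta\|^2\big(1+\log^+\|(I+\Delta)^{-1}\|\big).
\end{equation}

\subsection{Singular value inequalities}
The following lemma is proved in Section \ref{sec:lsv}. Its constants do not depend on $M$.

\begin{lemma}\label{lem:lsv}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $X$ is a hybrid and $\Pi$ is a deterministic orthogonal projection of rank at least $n-r$, then $s_k(\Pi XV)^{-1}=\Os(1)$.
\item Let $k\ge12r$, let $M$ be a deterministic $r\times k$ matrix, and let $Z=M+U^*XV$. Then $ZZ^*\ge\zeta^2(\rho+MM^*)$, where $\zeta\ge0$ satisfies $\Prob(\zeta\le\eta)\le C\eta^2$ for all $\eta>0$.
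\item Fix $k$. Let $W$ be a deterministic $n\times k$ isometry and $M$ a deterministic $k\times k$ matrix. Then
\[
|\det(M+W^*XV)|\ge\zeta|\det M|,\qquad s_k(M+W^*XV)\ge\zeta/\sqrt n,
\]
where $\zeta\ge0$ satisfies $\Prob(\zeta\le\eta)\le C\eta^c$ for some $c>0$ and all $\eta>0$.
\end{enumerate}
\end{lemma}

\section{A determinant identity and an overview of the proof}\label{sec:overview}

The factors $X_t+A_t$ are almost surely invertible. Starting from an $n\times k$ isometry $V_0$, define
\begin{equation}\label{eq:chain}
Y_t:=(X_t+A_t)V_{t-1},\qquad V_t:=Y_t(Y_t^*Y_t)^{-1/2},\qquad Q_t:=U^*V_tV_t^*U .
\end{equation}
Then $\log\vol(P_mV_0)=\sum_{t\le m}\log\vol Y_t$. By Proposition \ref{prop:finite}, whose proof does not use the main theorems, for deterministic $V_0$ we have
\begin{equation}\label{eq:average}
L_k=\frac1m\sum_{t=1}^m\E\log\vol Y_t+O\Big(\frac{k\log n}m\Big).
\end{equation}

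The perturbation enters this sum through the overlaps $Q_t$. Near a transition they relax slowly, so an error made in one step influences many later steps. To prove Theorem \ref{thm:shift} we therefore do not track $Q_t$ itself. We add to the logarithmic volume a correction $\frac12\log\det(I+K_tQ_t)$, which accounts for the future growth due to the present overlap. The matrices $K_t$ solve a backward Riccati recursion of the kind used in linear filtering and control; see \cite{Bou}. The error in each step can then be absorbed by a small change of the parameter in this recursion. The next two lemmas contain the algebra.

\begin{lemma}[One-step identity]\label{lem:identity}
Let $Y=(X+UBU^*)V$, and define
\begin{gather*}
Z_0:=U^*XV,\qquad G:=(V^*X^*XV)^{-1},\qquad\widetilde G:=(G^{-1}-Z_0^*Z_0)^{-1},\\
Z:=U^*Y,\qquad\mathsf a:=Z_0GZ_0^*,\qquad T:=Z\widetilde GZ^*,\qquad Q':=Z(Y^*Y)^{-1}Z^* .
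\end{gather*}
For every $r\times r$ matrix $K\ge0$, with $H:=(I+K)^{-1}$,
\[
\det(Y^*Y)\det(I+KQ')=\det(G^{-1})\det(I-\mathsf a)\det(I+K)\det(H+T).
\]
\end{lemma}

\begin{proof}
We have $\widetilde G^{-1}=V^*X^*(I-UU^*)XV$, which is almost surely invertible, and $Y^*Y=\widetilde G^{-1}+Z^*Z$. Sylvester's determinant identity gives
\[
\det(Y^*Y)=\det(\widetilde G^{-1})\det(I+T)=\det(G^{-1})\det(I-\mathsf a)\det(I+T).
\]
The Woodbury formula gives $Q'=T(I+T)^{-1}$. Hence
\[
\det(I+KQ')\det(I+T)=\det\big(I+(I+K)T\big)=\det(I+K)\det(H+T).\qedhere
\]
\end{proof}

\begin{lemma}[The shift function]\label{lem:S}
The limit \eqref{eq:S} exists, is increasing and concave in $\sigma$, and satisfies $0\le S\le C$. It equals \eqref{eq:Sconst} for constant sequences. If
\begin{equation}\label{eq:riccati}
K_m:=0,\qquad K_{t-1}:=B_t^*(I+K_t)(I+\sigma K_t)^{-1}B_t,
\end{equation}
then $0\le K_t\le b^2/\sigma$ and
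\begin{equation}\label{eq:Jprod}
\det\mathcal J_m(\sigma)=\prod_{t=0}^m\det(I+\sigma K_t).
\end{equation}
\end{lemma}

\begin{proof}
The bounds on $K_t$ are immediate. The matrices $D_t:=I+\sigma K_t$ satisfy
\[
D_m=I,\qquad D_{t-1}=I+B_t^*B_t-(1-\sigma)B_t^*D_t^{-1}B_t .
\]
They are thus the successive Schur complements of the block tridiagonal matrix
\[
\mathcal J_m(\sigma)=\mathcal D-\sqrt{1-\sigma}\,(\mathcal B_m+\mathcal B_m^*),\qquad\mathcal D:=I+\mathcal B_m^*\mathcal B_m .
\]
This proves \eqref{eq:Jprod}, and shows that $\det\mathcal J_m\ge1$.

The spectrum of $\mathcal J_m$ lies in $[\sigma,C]$. Replacing one $B_t$ by zero changes $\mathcal J_m$ by a matrix of rank at most $2r$ and splits it into a direct sum. By interlacing, the logarithm of the determinant changes by $O_\sigma(1)$. So $\E\log\det\mathcal J_{m-1}$ is additive in $m$ up to a bounded error, and the limit exists and lies in $[0,C]$. For constant $B$, the same argument allows us to replace $\mathcal B_m$ by a block circulant matrix. The discrete Fourier transform then gives \eqref{eq:Sconst}.

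The eigenvalues $x_j$ of $\mathcal D^{-1/2}(\mathcal B_m+\mathcal B_m^*)\mathcal D^{-1/2}$ lie in $[-1,1]$, because $(\mathcal B_m\pm I)^*(\mathcal B_m\pm I)\ge0$. Conjugation by the block diagonal matrix with blocks $(-1)^tI$ shows that they are symmetric about zero. Therefore
\[
\log\det\mathcal J_m(\sigma)=\log\det\mathcal D+\frac12\sum_j\log\big(1-(1-\sigma)x_j^2\big),
\]
which is increasing and concave in $\sigma$.
\end{proof}

The other two theorems concern fixed $k$, where $Q_t$ need not concentrate. For Theorem \ref{thm:outliers} we show that the noise keeps $V_t$ transverse to the slow Oseledets space of the perturbation. This idea is due to Ledrappier and Young \cite{LY}; see also \cite{FGQ}. Their results concern small noise in a fixed dimension, whereas here $\|X_t\|$ is of order one and $n\to\infty$. For Theorem \ref{thm:critical} we approximate $n^{1/4}U^*V_t$ by the diffusion \eqref{eq:sde}.

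\section{Isotropic law and the proofs of the main theorems}\label{sec:main}

The following estimates are proved in Section \ref{sec:iso}. When $k=o(n)$, the bounds on the means in (ii) are smaller than those on the fluctuations, and we will need this gain.

\begin{theorem}[Isotropic law]\label{thm:iso}
Let $G=(V^*X^*XV)^{-1}$, and let $u\in\F^n$ and $w,w'\in\F^k$ be deterministic unit vectors.
\begin{enumerate}[label=(\roman*)]
\item We have $u^*XVGV^*X^*u=\rho+\Os(\eps)$.
\item The variables $u^*XVGw$ and $w^*Gw'-w^*w'/(1-\rho)$ are $\Os(n^{-1/2})$, and their expectations are $O(\eps)$.
\item The function $\mathcal E(V):=\E\log\det(V^*X^*XV)$ satisfies
\[
\mathcal E(V)=2L_k^G-\frac\kappa{2n}\sum_{j=1}^n\big((VV^*)_{jj}\big)^2+O(\eps).
\]
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{thm:shift}}
We first estimate one step, uniformly in $K$.

\begin{proposition}\label{prop:step}
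There are constants $C_0,C,k_0$ such that the following holds for $k\ge k_0$, with $\rho_\pm:=\rho\pm C_0\eps$. In the setting of Lemma \ref{lem:identity}, let $B$ and $K$ be deterministic, and put $Q:=U^*VV^*U$ and
\[
\Psi(\sigma):=\log\det(I+\sigma K)+\log\det\big(I+B^*(I+K)(I+\sigma K)^{-1}BQ\big).
\]
Then
\[
\Psi(\rho_-)-C\eps\le\E\log\big[\det(Y^*Y)\det(I+KQ')\big]-\mathcal E(V)\le\Psi(\rho_+)+C\eps .
\]
\end{proposition}

\begin{proof}
Write $BU^*V=\Sigma W^*$, where $\Sigma=(BQB^*)^{1/2}$ and $W$ is a $k\times r$ isometry. Then $Z=Z_0+\Sigma W^*$. Put $\mathsf b:=Z_0GW$ and $\mathsf c:=W^*GW$. Inserting $\widetilde G=G+GZ_0^*(I-\mathsf a)^{-1}Z_0G$ in the definition of $T$ gives
\[
I+T=(I+\mathsf b\Sigma)^*(I-\mathsf a)^{-1}(I+\mathsf b\Sigma)+\Sigma\mathsf c\Sigma .
\]
Consequently,
\begin{equation}\label{eq:Texp}
(1-\rho)T=\rho+\Sigma^2+E_1+E_2\Sigma+\Sigma E_2^*+\Sigma E_3\Sigma,
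\end{equation}
where
\[
E_1:=(I-\mathsf a)^{-1}(\mathsf a-\rho),\quad E_2:=(I+E_1)\mathsf b,\quad E_3:=(1-\rho)\mathsf c-I+\mathsf b^*(I+E_1)\mathsf b .
\]
By Lemma \ref{lem:lsv}(i), $(I-\mathsf a)^{-1}=I+Z_0\widetilde GZ_0^*=\Os(1)$. Theorem \ref{thm:iso} and polarization now give
\begin{equation}\label{eq:Es}
E_1=\Os(\eps),\qquad E_2,E_3=\Os(n^{-1/2}),\qquad\E E_2,\ \E E_3=O(\eps),
\end{equation}
and also $\E\log\det(I-\mathsf a)=r\log(1-\rho)+O(\eps)$.

Recall that $0<H\le I$, and define
\[
D(\sigma):=H+\sigma(I-H)+\Sigma^2,\qquad D:=D(\rho),\qquad\nu:=\|D^{-1}\| .
\]
We have $\nu\le1/\rho$ and $\|D^{-1/2}\Sigma\|\le1$. Define $\Delta$ by
\[
I+\Delta=(1-\rho)D^{-1/2}(H+T)D^{-1/2}.
\]
Since $(\eps\nu)^2\le\nu/n$, equations \eqref{eq:Texp} and \eqref{eq:Es} yield
\[
\Delta=\Os\big(\sqrt{(1+\nu)/n}\,\big),\qquad\|\E\Delta\|\le C\eps(1+\nu).
\]
Moreover, $T\ge\|X\|^{-2}ZZ^*$ and $D\le H+\rho+\Sigma^2$. With $\zeta$ as in Lemma \ref{lem:lsv}(ii), this gives $I+\Delta\ge\delta\min\{1,\zeta^2\|X\|^{-2}\}$. So $\log^+\|(I+\Delta)^{-1}\|$ is bounded in $L^2$. By \eqref{eq:logdet} and the Cauchy--Schwarz inequality,
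\[
|\E\log\det(I+\Delta)|\le C\eps(1+\nu).
\]

Since $(I+K)(H+\sigma(I-H))=I+\sigma K$, we have
\[
\Psi(\sigma)=\log\det(I+K)+\log\det D(\sigma).
\]
By Lemma \ref{lem:identity}, the quantity to be estimated is therefore within $C_1\eps(1+\nu)$ of $\Psi(\rho)$, for some constant $C_1$. Take $C_0=2C_1$. As $\eps/\rho=k^{-1/2}$, we can choose $k_0\ge12r$ so that $\rho_\pm\in[\rho/2,2\rho]$. Also $\rho_+<1$ for large $n$. For $\rho_-\le\sigma\le\rho_+$ we have $H\le D(\sigma)\le2D$, and so
\[
\Psi'(\sigma)=\tr\big((I-H)D(\sigma)^{-1}\big)\ge\nu/2-r .
\]
Hence both $\Psi(\rho_+)-\Psi(\rho)$ and $\Psi(\rho)-\Psi(\rho_-)$ are at least $C_1\eps\nu-C_0r\eps$. This absorbs the term $C_1\eps\nu$ and completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shift}]
We first evaluate $\E\mathcal E(V_t)$ for $t\ge1$. Let $\Pi$ be the orthogonal projection onto the range of $X_tV_{t-1}$. This range and that of $V_t$ have a common subspace of dimension at least $k-r$. So $V_tV_t^*-\Pi$ has trace norm at most $2r$, and the sums of the squared diagonal entries of the two projections differ by at most $4r$. By Theorem \ref{thm:iso}(i) and $\tr\Pi=k$,
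\[
\E\sum_j\Pi_{jj}^2=n\rho^2+\sum_j\E(\Pi_{jj}-\rho)^2=n\rho^2+O(1).
\]
Theorem \ref{thm:iso}(iii) now gives
\begin{equation}\label{eq:base}
\E\mathcal E(V_t)=2L_k^G-\kappa\rho^2/2+O(\eps).
\end{equation}

Define $K_t$ by \eqref{eq:riccati} with $\sigma=\rho_+$, and put $h_t:=\E\log\det(I+K_tQ_t)$. Apply Proposition \ref{prop:step} conditionally on the whole sequence $(B_s)$ and on $X_1,\dots,X_{t-1}$. We obtain
\[
2\E\log\vol Y_t+h_t-h_{t-1}\le\E\mathcal E(V_{t-1})+\E\log\det(I+\rho_+K_t)+C\eps .
\]
Sum over $1\le t\le m$, divide by $2m$, and let $m\to\infty$ with $n$ fixed. The boundary terms are bounded in $m$. By \eqref{eq:average}, \eqref{eq:Jprod} and \eqref{eq:base}, we get the upper bound in
\[
S(\rho_-)-C\eps\le L_k-L_k^G+\kappa\rho^2/4\le S(\rho_+)+C\eps .
\]
The lower bound follows in the same way with $\sigma=\rho_-$. Since $S$ is increasing and concave,
\[
|S(\rho_\pm)-S(\rho)|\le\frac{C_0\eps}\rho\big(S(\rho)-S(0)\big).
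\]
As $\eps=\rho/\sqrt k$, the theorem follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:outliers}}
Fix $k$. We must show that $L_k\to\sum_{j\le k}\alpha_j^+$. Write $B^{(j)}:=B_j\cdots B_1$, and let $\E_B$ denote expectation conditional on $(B_t)$.

We use the multiplicative ergodic theorem in the following form \cite{Rue,FLQ}. For each $i\le r$ there is a random subspace of $\F^r$, of codimension less than $i$, on which $B^{(j)}$ grows at exponential rate at most $\alpha_i$. If $\alpha_k>\alpha_{k+1}$, there are subspaces $F_t$ of codimension $k$, depending in a stationary way on $(B_s)$, with the following properties. We have $B_tF_{t-1}\subset F_t$, the norm $\|B^{(j)}|_{F_0}\|$ grows at rate at most $\alpha_{k+1}$, and the induced maps on the quotients $\F^r/F_t$ have exponents $\alpha_1,\dots,\alpha_k$.

\medskip
\noindent\emph{Step 1: the upper bound.}
For deterministic $M$,
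\[
\E_B(X_t+A_t)^*M(X_t+A_t)=A_t^*MA_t+\tfrac1n\tr M .
\]
Fix $\ell$, and iterate this identity $\ell$ times starting from $M=I$. All the normalized traces that occur are $1+O_\ell(1/n)$. So for large $n$,
\begin{equation}\label{eq:gram}
\E_BP_\ell^*P_\ell\le2(I+U\mathcal G_\ell U^*),\qquad\mathcal G_\ell:=\sum_{j=1}^\ell(B^{(j)})^*B^{(j)} .
\end{equation}
Split the sum in \eqref{eq:average} into blocks of length $\ell$, and apply Jensen's inequality for $\log\det$ to each block. With $s_i(\mathcal G_\ell):=0$ for $i>r$, this gives
\[
L_k\le\frac1{2\ell}\sum_{i\le k}\E\log\big(2+2s_i(\mathcal G_\ell)\big).
\]
By the min-max principle, $\limsup_\ell(2\ell)^{-1}\log(2+2s_i(\mathcal G_\ell))\le\alpha_i^+$ almost surely. These variables are uniformly bounded. Letting $n\to\infty$ and then $\ell\to\infty$, we find $\limsup_nL_k\le\sum_{i\le k}\alpha_i^+$.

\medskip
\noindent\emph{Step 2: transversality.}
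In this step and the next, assume that $\alpha_k>\alpha_{k+1}^+$. Let $W_t$ be an $n\times k$ isometry with range $U(F_t^\perp)$, chosen as a measurable function of $F_t$. Put $R_t:=W_t^*A_tW_{t-1}$ and $R^{(j)}:=R_j\cdots R_1$. Then
\begin{equation}\label{eq:R}
\begin{gathered}
W_t^*A_t=R_tW_{t-1}^*,\qquad\E\log|\det R_t|=\sum_{i\le k}\alpha_i,\\
\frac1j\log\|(R^{(j)})^{-1}\|\to-\alpha_k\quad\text{almost surely.}
\end{gathered}
\end{equation}
We claim that for every $\eta>0$ there is an $\ell$ such that, for all large $n$,
\begin{equation}\label{eq:transverse}
\Prob\big(\|(W_\ell^*V_\ell)^{-1}\|>\eta\sqrt n\big)\le\eta .
\end{equation}
The bound is uniform over all $V_0$ which are independent of $X_1,\dots,X_\ell$ given $(B_t)$.

In the proof, $O_\Prob$ denotes a bound in probability for fixed $\ell$, uniform in $n$ and $V_0$. Let $M:=(R^{(\ell)})^{-1}W_\ell^*P_\ell V_0$. By the first identity in \eqref{eq:R},
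\begin{equation}\label{eq:M}
M=W_0^*V_0+\sum_{j=1}^\ell(R^{(j)})^{-1}W_j^*X_jP_{j-1}V_0=W_0^*V_0+O_\Prob(n^{-1/2}).
\end{equation}
We can also write $M=R_1^{-1}\widetilde W^*(X_1+A_1)V_0$, where
\[
\widetilde W^*:=(R_\ell\cdots R_2)^{-1}W_\ell^*(X_\ell+A_\ell)\cdots(X_2+A_2)
\]
does not involve $X_1$. The computation in \eqref{eq:M} shows that $\widetilde W^*W_1=I+O_\Prob(n^{-1/2})$. Thus $s_k(\widetilde W)\ge1/2$ with probability tending to one. Apply Lemma \ref{lem:lsv}(iii) to $X_1$ and to the isometry in the polar decomposition of $\widetilde W$. Since $\|R_1\|\le b$, there is a constant $C_\eta$, \emph{independent of $\ell$}, such that
\begin{equation}\label{eq:Minv}
\|M^{-1}\|\le C_\eta\sqrt n
\end{equation}
with probability at least $1-\eta/3$ for large $n$.

The matrices $V_\ell$ and $P_\ell V_0$ have the same range. Therefore
\[
\|(W_\ell^*V_\ell)^{-1}\|=\|P_\ell V_0(W_\ell^*P_\ell V_0)^{-1}\|=\|P_\ell V_0M^{-1}(R^{(\ell)})^{-1}\| .
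\]
Insert $V_0=(I-W_0W_0^*)V_0+W_0(M+O_\Prob(n^{-1/2}))$. On the event \eqref{eq:Minv} we obtain
\[
\|(W_\ell^*V_\ell)^{-1}\|\le C_\eta\sqrt n\,\|P_\ell(I-W_0W_0^*)V_0\|\,\|(R^{(\ell)})^{-1}\|+O_\Prob(1).
\]
The range of $U^*(I-W_0W_0^*)$ lies in $F_0$. So \eqref{eq:gram} gives
\[
\E_B\|P_\ell(I-W_0W_0^*)V_0\|^2\le2k\Big(1+\sum_{j=1}^\ell\|B^{(j)}|_{F_0}\|^2\Big).
\]
Since $\alpha_k>\alpha_{k+1}^+$, the right side multiplied by $\|(R^{(\ell)})^{-1}\|^2$ tends to zero almost surely as $\ell\to\infty$. This product does not depend on $n$. We can thus fix $\ell$ so that the first term in the bound on $\|(W_\ell^*V_\ell)^{-1}\|$ is at most $\eta\sqrt n/2$ with probability at least $1-\eta/3$. Letting $n$ grow proves \eqref{eq:transverse}.

\medskip
\noindent\emph{Step 3: the lower bound at a gap.}
Take $V_0=W_0$ and put $M_t:=W_t^*V_t$. By \eqref{eq:R},
\[
\log|\det(W_m^*P_mV_0)|=\sum_{t=1}^m\big(\log|\det R_t|+\omega_t\big),
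\]
where
\[
\omega_t:=\log\big|\det\big(I+M_{t-1}^{-1}R_t^{-1}W_t^*X_tV_{t-1}\big)\big| .
\]
Lemma \ref{lem:lsv}(iii), applied with the matrix $R_tM_{t-1}$, shows that the $M_t$ are almost surely invertible and that the negative parts of the $\omega_t$ are bounded in $L^2$. The variables $\|R_t^{-1}\|$ and $\sqrt n\|W_t^*X_tV_{t-1}\|$ are tight, uniformly in $n$ and $t$. By stationarity, \eqref{eq:transverse} applies to $M_{t-1}$ whenever $t>\ell$. It follows that $\E\omega_t\ge-e(\eta)$ for all $t>\ell$ and large $n$, where $e(\eta)\to0$ as $\eta\to0$.

Now $|\det(W_m^*P_mV_0)|\le s_1(P_m)\cdots s_k(P_m)$. Take logarithms and expectations, and divide by $m$. Letting $m\to\infty$, then $n\to\infty$, and then $\eta\to0$, we get $\liminf_nL_k\ge\sum_{i\le k}\alpha_i$.

\medskip
\noindent\emph{Step 4: the other indices.}
The sequence $L_k$ is concave in $k$, with $L_0=0$. The function $k\mapsto\sum_{i\le k}\alpha_i^+$ is piecewise linear, and Step 3 gives the lower bound at its corners. So the lower bound holds for all $k\le j$, where $j$ is the number of positive $\alpha_i$. For fixed $k>j$, let $k'=\lfloor\sqrt n\rfloor$. Theorem \ref{thm:shift} gives $L_{k'}=O(1)$, and concavity gives
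\[
L_k\ge L_j+\frac{k-j}{k'-j}(L_{k'}-L_j)=L_j-o(1).
\]
This completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:critical}}
Fix $k$, and put $h:=n^{-1/2}$ and $B=I+h\Theta$. Consider one step $V\mapsto V'$ of \eqref{eq:chain}, with $V$ deterministic and $Y=(X+UBU^*)V$. Write $y:=U^*V$, $y':=U^*V'$ and $Z_0:=U^*XV$. Then $Y^*Y=M+\Xi$, where
\[
M:=I+y^*B^*By,\qquad\Xi:=V^*X^*XV-I+y^*B^*Z_0+Z_0^*By .
\]
Both $Z_0$ and $\Xi$ are centered and $\Os(h)$. Also $(Y^*Y)^{-1}\le\widetilde G=\Os(1)$. So \eqref{eq:logdet} gives
\begin{equation}\label{eq:critvol}
\E\log\det(Y^*Y)=\log\det M+O(h^2)=\|y\|_2^2+O(h^2+\|y\|_2^4).
\end{equation}

Expand $y'=(By+Z_0)(M+\Xi)^{-1/2}$ to first order in $(Z_0,\Xi)$. The remainder is $O(\|\Xi\|^2+\|Z_0\|\|\Xi\|)$. This follows from Taylor's theorem when $\|\Xi\|\le1/2$, and from $\|y'\|\le1$ otherwise. Hence
\begin{equation}\label{eq:yexp}
y'=\bar y+\omega+\Os(h^2),\quad\bar y:=ByM^{-1/2},\quad\E\omega=0,\quad\omega=Z_0+\Os(h\|y\|).
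\end{equation}
We have $\|\bar y\|_2^2=\tr(I-M^{-1})\le(1+Ch)\|y\|_2^2-c\|y\|_2^4$ for some $c>0$. Therefore
\begin{equation}\label{eq:lyap}
\E\|y'\|_2^2-\|y\|_2^2\le-\tfrac c2\|y\|_2^4+Ch^2 .
\end{equation}

Let $\Phi_t:=h^{-1/2}U^*V_t$, and let $\mu_n$ be the average of the laws of $\Phi_0,\dots,\Phi_{n^2-1}$. Summing \eqref{eq:lyap} over time gives $\int\|\Phi\|_2^4\,d\mu_n\le C$. By \eqref{eq:average} with $m=n^2$ and \eqref{eq:critvol},
\[
\sqrt n\,L_k=\frac12\int\|\Phi\|_2^2\,d\mu_n+O(h).
\]
The fourth moment bound gives tightness and uniform integrability. It remains to identify the limit points of $\mu_n$.

Let $\mathcal L$ be the generator of \eqref{eq:sde}. Let $\chi$ be smooth and supported in $\{\|\Phi\|_2\le R\}$, and put $\Phi=h^{-1/2}y$ and $\Phi'=h^{-1/2}y'$. We claim that, uniformly in $V$,
\begin{equation}\label{eq:gen}
\E\chi(\Phi')-\chi(\Phi)=h\mathcal L\chi(\Phi)+o(h).
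\end{equation}
If $\|\Phi\|_2\le4R$, then \eqref{eq:yexp} gives
\[
\E(\Phi'-\Phi)=h\big(\Theta\Phi-\tfrac12\Phi\Phi^*\Phi\big)+O(h^{3/2}),\qquad\Phi'-\Phi=h^{-1/2}Z_0+\Os(h).
\]
As a real random vector, $h^{-1/2}Z_0$ has the same covariance as $\mathsf W(h)$. For $\beta=2$ this uses $\E\xi^2=0$. The third moments of $\Phi'-\Phi$ are $O(h^{3/2})$, so Taylor's theorem gives \eqref{eq:gen}. If $\|\Phi\|_2>4R$, then $\chi(\Phi)=\mathcal L\chi(\Phi)=0$. Since $\|\bar y\|_2\ge\|y\|_2/2$, we can have $\chi(\Phi')\ne0$ only if $\|y'-\bar y\|_2\ge Rh^{1/2}$. This event has probability $O(h^2)$, and \eqref{eq:gen} holds again.

Averaging \eqref{eq:gen} over time shows that $\int\mathcal L\chi\,d\mu_n\to0$. So every limit point $\mu$ satisfies $\int\mathcal L\chi\,d\mu=0$ for all smooth compactly supported $\chi$. By Echeverr\'ia's theorem \cite[Theorem 4.9.17]{EK}, such a measure is the marginal of a stationary solution of the martingale problem for $\mathcal L$. The drift in \eqref{eq:sde} is smooth and points inward outside a ball, so the equation has a unique solution, which does not explode. The noise is nondegenerate, so there is at most one invariant probability measure. This identifies $\mu$.

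Finally, let $\Theta$ be Hermitian and let $p$ be the density in the statement. In real coordinates, $\mathcal L\chi=(2\beta p)^{-1}\operatorname{div}(p\nabla\chi)$. Hence $p$ is invariant. \qed

\section{Proof of Theorem \ref{thm:iso}}\label{sec:iso}

We prove (i) and (ii) for every hybrid $X$. Let $y_i:=V^*X^*e_i$. These vectors are independent and centered, with $\E y_iy_i^*=I/n$, and $G=(\sum_iy_iy_i^*)^{-1}$. Let $G_i$ be the same inverse with term $i$ omitted, and put $q_i:=y_i^*G_iy_i\ge0$. By Lemma \ref{lem:lsv}(i), both $G$ and $G_i$ are $\Os(1)$. The Sherman--Morrison formula reads
\[
G=G_i-\frac{G_iy_iy_i^*G_i}{1+q_i},\qquad Gy_i=\frac{G_iy_i}{1+q_i}.
\]

We have $\tr G-\tr G_i=\Os(\rho)$. So \eqref{eq:burk} gives $\tr G/n=q+\Os(\eps)$, where $q:=\E\tr G/n$. By \eqref{eq:standard},
\[
q_i=\tfrac1n\tr G_i+\Os(\eps)=q+\Os(\eps).
\]
The identity $k=\sum_iy_i^*Gy_i=\sum_iq_i/(1+q_i)$ now shows that
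\begin{equation}\label{eq:q}
\frac1{1+q}=1-\rho+O(\eps),\qquad\frac1{1+q_i}=1-\rho+\Os(\eps).
\end{equation}

\medskip
\noindent\emph{Proof of (ii).}
Since $w^*(G-G_i)w'=\Os(1/n)$, inequality \eqref{eq:burk} shows that $w^*Gw'$ is within $\Os(n^{-1/2})$ of its mean. By \eqref{eq:q},
\[
w^*w'=\sum_i\E\frac{w^*y_i\,y_i^*G_iw'}{1+q_i}=(1-\rho)\,\E w^*Gw'+O(\eps).
\]
This proves the assertions about $w^*Gw'$.

Next put $z:=V^*X^*u=\sum_iu_iy_i$ and $z_i:=z-u_iy_i$. The vector $z_i$ is independent of $y_i$ and is $\Os(\sqrt\rho)$. We have
\[
z^*Gw-z_i^*G_iw=\bar u_i\,y_i^*Gw+z_i^*(G-G_i)w=\Os\big(|u_i|n^{-1/2}+n^{-1}\big).
\]
So $z^*Gw$ is within $\Os(n^{-1/2})$ of its mean. Since $\E y_i^*G_iw=0$, equation \eqref{eq:q} gives
\[
|\E z^*Gw|\le\sum_i|u_i|\,\Big|\E\frac{y_i^*G_iw}{1+q_i}\Big|\le C\sum_i|u_i|\,n^{-1/2}\eps\le C\eps .
\]

\medskip
\noindent\emph{Proof of (i).}
The variable $d_i:=y_i^*G_iz_i$ is centered and is $\Os(\sqrt{\rho/n})=\Os(\eps)$. We have
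\[
z^*Gz-z_i^*G_iz_i=\frac{|u_i|^2q_i+2\operatorname{Re}(\bar u_id_i)-|d_i|^2}{1+q_i}=\rho|u_i|^2+\Os\big(|u_i|\eps+\eps^2\big).
\]
Apply \eqref{eq:burk} with $F_i=z_i^*G_iz_i+\rho|u_i|^2$. Since $n\eps^2\le1$, we find that $z^*Gz$ is within $\Os(\eps)$ of its mean. The mean is
\[
\sum_i\bar u_i\,\E y_i^*Gz=\sum_i\E\frac{|u_i|^2q_i+\bar u_id_i}{1+q_i}=\rho+O(\eps)+O(\sqrt n\,\eps^2)=\rho+O(\eps).
\]

\medskip
\noindent\emph{Proof of (iii).}
For Gaussian $X$, the Gram--Schmidt process writes $\det(V^*X^*XV)$ as a product of variables with laws $\chi^2_{\beta(n-j+1)}/(\beta n)$, $1\le j\le k$. Thus $\mathcal E(V)=2L_k^G$ in this case. We replace the Gaussian rows by rows of $X$, one at a time.

Row $i$ enters the logarithm of the determinant only through the term $\log(1+q_i)$. Condition on the other rows, and put $\bar q_i:=\tr G_i/n$. Then
\[
\log(1+q_i)=\log(1+\bar q_i)+\frac{q_i-\bar q_i}{1+\bar q_i}-\frac{(q_i-\bar q_i)^2}{2(1+\bar q_i)^2}+\Os(\eps^3).
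\]
The conditional mean of $q_i$ is $\bar q_i$ for both laws of the row. The replacement increases its conditional variance by $\kappa n^{-2}\sum_j((VG_iV^*)_{jj})^2$. By (ii) and \eqref{eq:q},
\[
\frac{(VG_iV^*)_{jj}}{1+\bar q_i}=(VV^*)_{jj}\big(1+\Os(n^{-1/2})\big).
\]
So each replacement changes the expectation by
\[
-\frac\kappa{2n^2}\sum_j\big((VV^*)_{jj}\big)^2+O\big(kn^{-5/2}+\eps^3\big).
\]
The $n$ errors add up to $O(\eps)$. \qed

\section{Least singular value bounds}\label{sec:lsv}

We now prove Lemma \ref{lem:lsv}. We use a theorem of Rudelson and Vershynin \cite[Theorem 1.1]{RV}. If a real random vector has independent coordinates with densities at most $K$, then its orthogonal projection onto any $d$-dimensional subspace has density at most $(CK)^d$. We apply this to the real coordinates of $\sqrt n\,X$. We also use that the unit sphere of $\F^d$ has an $\eta$-net with at most $(3/\eta)^{\beta d}$ points. In each part it suffices to consider small $\eta$.

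\medskip
\noindent\emph{Proof of (i).}
For a unit vector $v$, the density bound gives $\Prob(\|\Pi Xv\|\le2\eta)\le(C\eta)^{\beta(n-r)}$. Suppose that $s_k(\Pi XV)\le\eta$ and $\|X\|\le\eta^{-\delta/4}$. Then some $w$ in a fixed $\eta^{1+\delta/4}$-net of the sphere of $\F^k$ has $\|\Pi XVw\|\le2\eta$. Since $n-r-(1+\delta/4)k\ge\delta n/2$, we obtain
\[
\Prob\big(s_k(\Pi XV)\le\eta\big)\le(C\eta^{\delta/2})^{\beta n}+C_p\eta^{p\delta/4}
\]
for every $p$ and large $n$. Integrating this bound proves (i).

\medskip
\noindent\emph{Proof of (ii).}
Let $\widehat Z:=(\rho+MM^*)^{-1/2}Z$ and $\zeta:=s_r(\widehat Z)$. Then $\E\widehat Z\widehat Z^*=I$. For a unit vector $x\in\F^r$, put $x':=(\rho+MM^*)^{-1/2}x$ and $a:=\sqrt\rho\,\|x'\|$. We have
\[
\widehat Z^*x=M^*x'+V^*X^*Ux',\qquad\|M^*x'\|^2=1-a^2,\qquad V^*X^*Ux'=\Os(a).
\]
If $a^2>\eta$, the density bound gives
\[
\Prob(\|\widehat Z^*x\|\le2\eta)\le(C\eta/a)^{\beta k}\le(C\sqrt\eta)^{12r}.
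\]
If $a^2\le\eta$, the same event forces $\|V^*X^*Ux'\|\ge1/2$, which has probability $O(a^{12r})$. In both cases the probability is $O(\eta^{6r})$. Using an $\eta^2$-net on the event $\|\widehat Z\|\le1/\eta$, we conclude that
\[
\Prob(\zeta\le\eta)\le C\eta^{-4r}\eta^{6r}+r\eta^2\le C\eta^2 .
\]

\medskip
\noindent\emph{Proof of (iii).}
After multiplying $W$ and $V$ on the right by orthogonal or unitary matrices, we may assume that $\sqrt n\,M$ is diagonal, with entries $d_i\ge0$. Let $D$ be the diagonal matrix with entries $\max\{d_i,1\}$. Put
\[
N:=\sqrt n\,W^*XV,\qquad p(N):=\det\big(D^{-1}(\sqrt n\,M+N)\big).
\]
The matrix in this determinant has norm at most $1+\|N\|$. So both asserted inequalities hold with $\zeta:=|p(N)|/(1+\|N\|)^{k-1}$.

The polynomial $p$ has degree at most $k$, and the coefficient of $\prod_{i:d_i<1}N_{ii}$ equals one. By equivalence of norms on polynomials of bounded degree, the supremum of $|p|$ on the unit ball is at least a positive constant depending on $k$. Apply the multivariate Remez inequality \cite{BG} to $|p|^2$. It shows that the set $\{|p|\le\eta\}$ occupies a fraction at most $C\eta^{1/k}$ of any centered ball of radius $R\ge1$. The matrix $N$ has a bounded density and a bounded second moment. Hence
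\[
\Prob(\zeta\le\eta)\le CR^{\beta k^2}\big(\eta R^{k-1}\big)^{1/k}+CR^{-2}.
\]
Taking $R$ to be a small negative power of $\eta$ completes the proof. \qed

\section{Proofs of results from Section \ref{sec:related}}\label{sec:relproofs}

\begin{proof}[Proof of Proposition \ref{prop:finite}]
Let $p$ be a polynomial of degree $k$ in the entries of $X$ which is affine in each entry. Suppose that a monomial $x_1\cdots x_k$ has coefficient $c\ne0$. Put $p_0=p$ and $p_j=\partial p_{j-1}/\partial x_j$. Then $p_k=c$, and almost surely $p_{j-1}=p_j\cdot(x_j-z_j)$ with $z_j$ independent of $x_j$. Since $\Prob(|x_j-z_j|\le\eta)\le C\sqrt n\,\eta$, we obtain
\begin{equation}\label{eq:multi}
\big\|\log^+|c/p(X)|\big\|_{L^2}\le Ck\log n .
\end{equation}

Write $\Lambda(M):=\sum_{j\le k}\log s_j(M)$. Let $A$ be deterministic with $\|A\|\le b$, and let $M_1,M_2$ be deterministic of rank at least $k$. Let $W$ consist of $k$ leading right singular vectors of $M_2$, and $W'$ of $k$ leading left singular vectors of $M_1$. Then
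\[
\log|\det(W^*(X+A)W')|\le\Lambda\big(M_2(X+A)M_1\big)-\Lambda(M_2)-\Lambda(M_1)\le k\log\|X+A\| .
\]
By the Cauchy--Binet formula, \eqref{eq:multi} applies to the determinant on the left with $|c|\ge n^{-k}$. Therefore
\begin{equation}\label{eq:additive}
\big\|\Lambda\big(M_2(X+A)M_1\big)-\Lambda(M_2)-\Lambda(M_1)\big\|_{L^2}\le Ck\log n .
\end{equation}
It follows that $\E\Lambda(P_{m-1})$ is additive in $m$ up to an error $Ck\log n$. By the subadditive ergodic theorem its growth rate is $L_k$, so it is within $Ck\log n$ of $mL_k$. By \eqref{eq:additive} again, both $\Lambda(P_{m-1})$ and $\Lambda(P_mV)=\log\vol(P_mV)$ are within $Ck\log n$ of $\Lambda(P_m)$ in $L^2$.

For the eigenvalues, let $e_k$ be the sum of the principal $k\times k$ minors of $P_m$. By Weyl's inequality,
\[
\log|e_k|-k\log n\le\sum_{j\le k}\log|\lambda_j(P_m)|\le\Lambda(P_m).
\]
As a polynomial in $X_m$, the quantity $e_k$ is affine in each entry. Its coefficients of degree $k$ are, up to sign, the $k\times k$ minors of $P_{m-1}$. One of these has modulus at least $n^{-k}e^{\Lambda(P_{m-1})}$. So \eqref{eq:multi} shows that the eigenvalue sum is also within $Ck\log n$ of $\Lambda(P_m)$ in $L^2$. This proves the first assertion.

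If the $B_t$ are independent, then by \eqref{eq:additive} resampling one factor changes $\Lambda(P_m)$ by $O(k\log n)$ in $L^2$. The Efron--Stein inequality gives the second assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:count}]
By \eqref{eq:newman} and Theorem \ref{thm:shift}, for $k_0\le k=O(\sqrt n)$,
\begin{equation}\label{eq:profile}
L_k-S(0)=\big(1+O(k^{-1/2})\big)\big(S(k/n)-S(0)\big)-\frac{k^2}{4n}+O\Big(\frac kn+\frac{k^3}{n^2}\Big).
\end{equation}
The sequence $L_k$ is concave, and $N_n$ is its smallest maximizer. As $S$ is bounded, $L_k<0$ when $k$ is a large multiple of $\sqrt n$. Hence $N_n=O(\sqrt n)$.

(i) The integrand in \eqref{eq:Sconst} is smooth near $\sigma=0$, so $S(\sigma)-S(0)=O(\sigma)$. Thus $n(L_k-S(0))=-k^2/4+O(k)$. For a large fixed $k$ we get $L_k<L_{k_0}$, and so $N_n<k$.

(ii) Put $\eta=|\theta_n-1|$ and $w=4k_*^2\eta^2\in[0,1]$. Note that $k_*\to\infty$ and $k_*\le n^{1/3}$. As $\sigma\to0$ and $n\to\infty$, formula \eqref{eq:Sone} gives
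\[
S(\sigma)-S(0)=\frac{(1+o(1))\,\sigma}{2(\sqrt{\eta^2+\sigma}+\eta)} .
\]
For fixed $x>0$ and $k=\lfloor xk_*\rfloor$, equation \eqref{eq:profile} becomes
\[
\frac n{k_*^2}\big(L_k-S(0)\big)=\frac x{\sqrt{w+(1-w)x}+\sqrt w}-\frac{x^2}4+o(1).
\]
The function on the right has derivative $\frac12(w+(1-w)x)^{-1/2}-\frac x2$. So it is maximal at $x=1$, and its second derivative is at most $-1/2$. Comparing $x=1$ with one nearby point on each side, and using concavity of $L_k$, we get $N_n/k_*\to1$.

(iii) We have
\[
\det\big((B-z)^*(B-z)+\sigma\big)=|z-1|^{2r}+\sigma g(z,\sigma),
\]
where $g\ge0$ is a polynomial in $z,\bar z,\sigma$ with $g(1,0)=1$. The integral of $\log|z-1|$ over the circle in \eqref{eq:Sconst} vanishes. Substitute $\phi=\sigma^{1/(2r)}u$. Since $|z-1|\ge c|\phi|$, dominated convergence gives
\[
\lim_{\sigma\to0}\sigma^{-1/(2r)}S(\sigma)=\frac1{4\pi}\int_{\mathbb R}\log(1+u^{-2r})\,du=\frac1{2\sin(\pi/(2r))}.
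\]
Let $k_*$ now denote the asserted asymptotic value of $N_n$. Then \eqref{eq:profile} gives $nk_*^{-2}L_{\lfloor xk_*\rfloor}\to rx^{1/(2r)}-x^2/4$. This function has its unique maximum at $x=1$, and we conclude as in (ii).

(iv) We first show that $S(\sigma)=\sigma^{\tau+o(1)}$. For $0<\tau'<\tau$, strict convexity gives $\E|B_t|^{2\tau'}<1$. Since $K_{t-1}\le|B_t|^2(1+K_t)$, the moments $\E K_t^{\tau'}$ are bounded uniformly in $t,m,\sigma$. By \eqref{eq:Jprod}, $S(\sigma)=O(\sigma^{\tau'})$.

For the lower bound, iteration of \eqref{eq:riccati} gives
\[
K_t\prod_{j=1}^\ell(1+\sigma K_{t+j})\ge|B_{t+1}\cdots B_{t+\ell}|^2,\qquad t+\ell\le m .
\]
If the right side is at least $1/\sigma$, then $\prod_{j=0}^\ell(1+\sigma K_{t+j})\ge2$. By \eqref{eq:Jprod},
\[
2(\ell+1)S(\sigma)\ge(\log2)\,\Prob\big(|B_1\cdots B_\ell|^2\ge1/\sigma\big).
\]
Tilt the law of each $B_t$ by $|B_t|^{2\tau}$. Under the new law, $\log|B_t|^2$ has a mean $v>0$. Fix $\eta>0$ and take $\ell=\lceil(1+\eta)v^{-1}\log(1/\sigma)\rceil$. The law of large numbers under the tilted law shows that the last probability is at least $\frac12\sigma^{\tau(1+2\eta)}$ for small $\sigma$. This proves the estimate on $S$.

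Put $a=(1-\tau)/(2-\tau)$, and let $\eta>0$ be small. By \eqref{eq:profile}, $L_k<0$ for $k=\lfloor n^{a+\eta}\rfloor$. For $k=\lfloor n^{a-2\eta}\rfloor$ and $k=\lfloor n^{a-\eta}\rfloor$ we have $L_k=(k/n)^{\tau+o(1)}$, which is larger at the second value. Concavity gives $n^{a-2\eta}\le N_n\le n^{a+\eta}$ for large $n$.

Finally, the arguments for (ii)--(iv) use only concavity and \eqref{eq:profile} at three values of $k$. The sequence $m^{-1}\sum_{j\le k}\log|\lambda_j(P_m)|$ is concave in $k$. When $m\ge n^2\log^2n$, Proposition \ref{prop:finite} shows that it differs from $L_k$ by $O(k/n)$ in $L^1$. So the same arguments apply to it, with probability tending to one.
\end{proof}

\end{document}
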